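# Inflation and spontaneous breaking of scale invariance without a residual cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scale-invariant theories of gravity of the form $\phi^4J(R/\phi^2)$, which include the quadratic model of Rinaldi and Vanzo. It has recently been claimed that all of them end in de Sitter space unless the quartic coupling is tuned to zero. We show that a positive vacuum energy is unavoidable exactly when $J$ grows at most quadratically. If $J$ grows like a higher power, or imposes a limiting curvature, there is a Minkowski vacuum with finite Planck mass for every positive quartic coupling. We prove that, on an open set of couplings, every expanding flat Robertson-Walker solution with $\phi\not\equiv0$ reaches this vacuum through damped oscillations, and we find the exact late-time expansion law. The same theories can inflate with a spectral index larger than Starobinsky's.

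## I. Introduction

Measurements of the microwave background favour inflation on a plateau, such as the one produced by the $R^2$ term of the Starobinsky model [1]. This term contains no scale, which suggests that the Planck mass may have a dynamical origin. Rinaldi and Vanzo [2] realised this idea with a quadratic Lagrangian and one non-minimally coupled scalar. By linearisation and numerical integration they found that the Universe leaves an inflationary saddle and settles at a point where scale invariance is broken. The model was developed further in [3–5].

Its main defect is the final state, a de Sitter space. With the couplings chosen in [2], the vacuum energy left at the end is one half of the inflationary one. It can be removed by setting the quartic coupling $\lambda$ to zero, or by adding a field and tuning a flat direction [6]. Cecchini and Rinaldi [7] have argued that nothing else is possible with a single scalar. They consider $\phi^4J(R/\phi^2)$ with arbitrary analytic $J$, and conclude that every stable configuration with non-degenerate gravity has a non-zero cosmological constant unless $\lambda=0$. A second difficulty is the bound $n_s\lesssim1-2/N$ of the quadratic model [4], to be compared with the value $0.9743\pm0.0034$ obtained from ACT, Planck and baryon acoustic oscillation data [8].

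In this paper we show that the conclusion of [7] fails, and we find the condition under which it holds. That argument discards $\phi=0$ on the ground that the Planck mass $2\phi^2J'$ vanishes there. This is true only if $R/\phi^2$ stays bounded. When $J$ grows faster than quadratically, the discarded point is a Minkowski vacuum with a finite Planck mass. We also replace the local analysis of [2, 7] by a global one, which determines the fate of every expanding flat solution of these theories.

Several ingredients are known. In $f(R)$ gravity, powers higher than $R^2$ make the Einstein frame potential vanish at infinite distance in field space [9]. The closest work is by Wang, Tang and Wu [10], who found a central well in the potential of a locally Weyl-invariant theory with an $R^3$ term and no quartic coupling. The tilt $1-3/(2N)$ was later obtained in that setting [11]. The freezing of the dilaton in an expanding Universe was discussed in [12, 13], and the equation of state of an oscillating field in [14]. What we add is the criterion for general $J$, its independence of $\lambda$, and a proof of global convergence that includes the dilaton and the non-smooth wells that arise here.

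The plan is as follows. Sec. II presents the theories. In Sec. III we state and prove the main result and give examples. Secs. IV and V deal with inflation and reheating, and we conclude in Sec. VI. A technical point is left to the Appendix.

## II. The Lagrangian and its symmetries

We consider
$$
\mathcal L=\sqrt{-g}\left[\phi^4J(X)-\tfrac12(\partial\phi)^2\right],\qquad X=\frac R{\phi^2}. \tag{1}
$$
It is invariant under $g_{\mu\nu}\to L^2g_{\mu\nu}$, $\phi\to\phi/L$ with constant $L$, and under $\phi\to-\phi$. The model of [2] corresponds to
$$
J_0=\frac{\alpha}{36}X^2+\frac\xi6X-\frac\lambda4 . \tag{2}
$$

We work on a branch $I=(X_-,X_+)$, with $0<X_+\le\infty$, on which the following hold.

- **(A)** $J$ is analytic, $J''>0$, and $J'$ increases from $0$ to $\infty$.
- **(B)** $XJ'-J\ge j_0$ for some constant $j_0>0$.

Condition (A) makes the effective Newton constant positive and allows a Legendre transform. Condition (B) expresses $\lambda>0$. Indeed $(XJ'-J)'=XJ''$, so if $J$ is convex on an interval containing $I$ and $0$, we can take $j_0=-J(0)=\lambda/4$.

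The Legendre transform is $J^*(p)=XJ'-J$ with $p=J'(X)$, and it satisfies $dJ^*/dp=X$. The Lagrangian (1) is equivalent to
$$
\mathcal L=\sqrt{-g}\left[\chi R-\tfrac12(\partial\phi)^2-U\right],\qquad U=\phi^4J^*\!\left(\frac\chi{\phi^2}\right),\qquad \chi>0, \tag{3}
$$
since the equation for $\chi$ gives $\chi=\phi^2J'(R/\phi^2)$. The effective Planck mass is $M_p^2=2\chi$.

At $\phi=0$ the ratio $X$ is undefined. There we take (3), with $U$ extended by continuity, as the definition of the theory. For $J_0$ this reproduces the Lagrangian of [2]. Note that the inflationary saddle of [2] already has $\phi=0$ and $M_p^2=\alpha R/9>0$.

We pass to the Einstein metric $2\chi g_{\mu\nu}$, in units where its reference mass is one. Following [3, 5] up to normalisation, we set
$$
\phi=e^\sigma\tanh\rho,\qquad 12\chi=\frac{e^{2\sigma}}{\cosh^2\rho}. \tag{4}
$$
The Lagrangian becomes
$$
\mathcal L_E=\sqrt{-g}\left[\frac R2-3(\partial\rho)^2-3\cosh^2\!\rho\,(\partial\sigma)^2-V(\rho)\right], \tag{5}
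$$
$$
V=\frac{J^*(p)}{4p^2},\qquad p=\frac1{12\sinh^2\rho}. \tag{6}
$$
Scale transformations shift the dilaton $\sigma$. The limit $X\to X_+$ is the point $\rho=0$, which lies in the interior of field space and is a regular point of the kinetic terms.

The behaviour of $V$ at this point is governed by the *index* $n$ of $J$, defined when the limit exists by
$$
\frac1n=\lim_{X\to X_+}\frac{J}{XJ'} . \tag{7}
$$
For a polynomial, $n$ is the degree.

If $X_+$ is finite, then $n=\infty$. To see this, fix a positive $X_0\in I$. Convexity gives $J(X)\le J(X_0)+(X-X_0)J'(X)$, and it bounds $J$ from below near $X_+$. Since $J'\to\infty$, all limit points of $J/(XJ')$ lie in $[0,1-X_0/X_+]$, and we can let $X_0\to X_+$.

## III. Global evolution

For a flat Robertson-Walker metric, the equations that follow from (5) are
$$
\ddot\rho+3H\dot\rho+\frac{V'}6=\dot\sigma^2\sinh\rho\cosh\rho,\qquad a^3\dot\sigma\cosh^2\rho=q, \tag{8}
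$$
$$
3H^2=E+D,\qquad E=3\dot\rho^2+V,\qquad D=\frac{3q^2}{a^6\cosh^2\rho}, \tag{9}
$$
where $q$ is the conserved scale charge. They imply
$$
\dot H=-3\dot\rho^2-D,\qquad \dot E=-18H\dot\rho^2+6\dot\sigma^2\dot\rho\sinh\rho\cosh\rho . \tag{10}
$$
The time and the Hubble parameter of the Jordan frame are given by
$$
dt_J=\frac{dt}{\sqrt{2\chi}},\qquad H_J=\sqrt{2\chi}\,\left(H+\dot\rho\tanh\rho-\dot\sigma\right). \tag{11}
$$
By the Cauchy-Schwarz inequality, $(\dot\rho\tanh\rho-\dot\sigma)^2\le H^2-V/3$. Therefore $H$ and $H_J$ have the same sign wherever $V>0$. We call a solution expanding if $H>0$.

**Main result.** *Let $J$ satisfy (A) and (B).*

*(i) The potential has a positive lower bound if and only if $X_+=\infty$ and $J=O(X^2)$ as $X\to\infty$. In that case there is no Minkowski vacuum, and $3H^2\ge\inf V>0$ at all times.*

*(ii) If $J$ has index $n>2$, the configuration $\phi=0$, $R=0$, with any constant $\chi>0$, is a Minkowski vacuum and the absolute minimum of $V$. Every expanding solution with $\phi\not\equiv0$ exists for all future times, and $2\chi$ tends to a finite positive value $M_p^2$. The solution tends either to a de Sitter point with $XJ'=2J$, or to the Minkowski vacuum.*

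*(iii) In the second case $\phi$ changes sign infinitely often, the Jordan frame curvature satisfies $R=O(t^{-2})$, and*
$$
\lim_{t\to\infty}tH=\lim_{t\to\infty}t_JH_J=\frac{2n-3}{3(n-2)}, \tag{12}
$$
*where the right side means $2/3$ for $n=\infty$.*

*(iv) The second case holds for all such solutions that start close enough to the vacuum. If $XJ'>2J$ throughout $I$, it holds for all of them.*

The rest of this section contains the proof, followed by explicit theories to which it applies.

### A. Fixed-point analysis

By (6) and (B), $V$ is even, analytic for $\rho\ne0$, and obeys $V\ge36j_0\sinh^4\rho$. It can therefore approach zero only at $\rho=0$, that is, for $p\to\infty$.

Suppose that $X_+=\infty$ and $J\le bX^2$ at large $X$, with $b>0$. Convexity gives $J^*(p)\ge pX-J(X)$ for every $X\in I$. For large $p$ we choose $X=p/(2b)$ and obtain $V\ge1/(16b)$. Hence $\inf V>0$.

Conversely, suppose that $V\ge v>0$, so that $J^*\ge4vp^2$. Then $X=dJ^*/dp$ is unbounded, and
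$$
J=pX-J^*\le pX-4vp^2\le \frac{X^2}{16v}.
$$
Together with (9), this proves (i). For $J_0$ with $\xi>0$ the bound is $\inf V=9\lambda/[4(\xi^2+\alpha\lambda)]$.

Now let $n>2$. Differentiating (6) gives
$$
\frac{V'}{V}=2\coth\rho\;\frac{XJ'-2J}{XJ'-J}. \tag{13}
$$
The critical points with $\rho\neq0$ are thus the solutions of $XJ'=2J$. They are de Sitter spaces, and they are the points considered in [7]. They are isolated, because $V$ is analytic and not constant.

At the remaining point, Eqs. (7) and (13) give
$$
\lim_{\rho\to0}\frac{\rho V'}V=\gamma,\qquad \gamma=\frac{2(n-2)}{n-1}\in(0,2]. \tag{14}
$$
It follows that $V=|\rho|^{\gamma+o(1)}$, so $V(0)=0$ **whatever the value of $\lambda$**.

By (4), this point has $\phi=0$ and $\chi=e^{2\sigma}/12>0$. The graviton has its usual kinetic term, and scale invariance is broken by $\chi$. For $n>3$ the potential is $C^1$ with $V'(0)=0$, so the vacuum solves the field equations in the ordinary sense. For $2<n\le3$ the minimum is in general a cusp, and the vacuum is the state of least energy.

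We need one more estimate. Since $dJ^*/dp\to X_+>0$, the function $J^*$ grows at least linearly, and $V$ is at least of order $1/p$ near $\rho=0$. Combining this with the quartic bound above, we find constants $v_0,C>0$ such that
$$
V\ge v_0\rho^2,\qquad |\rho\dot\rho|\le CE \tag{15}
$$
for all $\rho$ and $\dot\rho$.

### B. Convergence

Consider an expanding solution. By (10), $H$ does not increase. By (9), the variables $\rho$, $\dot\rho$ and $\dot\sigma$ are then bounded, and $\dot\sigma^2\le H^2$. Equations (10) and (15) give
$$
\dot E=\left[-6Hk+O(H^2)\right]E,\qquad k=\frac{3\dot\rho^2}{E}\in[0,1]. \tag{16}
$$
Thus $E$ either vanishes identically, which is the case $\phi\equiv0$, or stays bounded away from zero on every finite interval.

In the latter case $H$ stays positive, and $\rho$ can vanish only with $\dot\rho\ne0$. The Appendix shows that the solution continues uniquely through such points, even when $V$ is not smooth there. It therefore exists for all future times, and $H$ decreases to a limit $H_\infty\ge0$.

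Suppose first that $H_\infty>0$. Then $D$ and $\dot\sigma$ decay exponentially, $\sigma$ converges, and $E\to3H_\infty^2$. The function $3\dot\rho^2=E-V(\rho)$ is uniformly continuous, and it is integrable by (10). It therefore tends to zero, so $V(\rho)\to3H_\infty^2>0$.

At late times $\rho$ then stays away from zero, where (8) is smooth and $\dddot\rho$ is bounded. Since $\dot\rho\to0$, we get $\ddot\rho\to0$ and hence $V'(\rho)\to0$. The limit set of $\rho$ is connected and consists of critical points, which are isolated. The solution thus tends to a single de Sitter point, and $\chi$ has a positive limit.

If instead $H_\infty=0$, then $E\to0$, and $\rho\to0$ by (15). We study this case in the next subsection.

Let $\rho_1$ be the smallest positive critical point of $V$, if there is one. It is separated from zero by (14). A solution with $|\rho|<\rho_1$ and $3H^2<V(\rho_1)$ at some time can never reach $\pm\rho_1$, because $V\le3H^2$. It has no de Sitter point available, so $H_\infty=0$. If $XJ'>2J$ on $I$, there are no de Sitter points at all. This proves (iv).

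### C. Late-time oscillations

Let $H\to0$. It remains to be shown that the Planck mass converges. This is not automatic, because $\dot\sigma$ decays like $a^{-3}$, which is not integrable if the dilaton dominates the expansion. Indeed, the solutions with $\phi\equiv0$ and $q\neq0$ have $H=1/(3t)$ and $\chi\propto t^{\pm2/3}$. This is why they are excluded from the statement.

We use an exact virial identity in place of the usual average over one period [14]. By (8),
$$
\frac d{dt}(\rho\dot\rho)=\dot\rho^2-\frac{\rho V'}6-3H\rho\dot\rho+\dot\sigma^2\rho\sinh\rho\cosh\rho .
$$
The last two terms are $o(E)$ by (15), and $\rho V'=\gamma V+o(E)$ by (14). The quantity $Z=\rho\dot\rho/E$ is bounded by (15), and $\dot E/E\to0$ by (16). Using $V=E-3\dot\rho^2$, we obtain
$$
k=\frac\gamma{\gamma+2}+\frac6{\gamma+2}\,\dot Z+o(1). \tag{17}
$$

We insert this in (16) and use $|\dot H|\le3H^2$, which gives
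$$
\frac d{dt}\left(\ln E+\frac{36}{\gamma+2}HZ\right)=-\left(\frac{6\gamma}{\gamma+2}+o(1)\right)H .
$$
The same bound on $\dot H$ gives $1/H\le3t+\text{const}$, so $a\to\infty$. Since $HZ\to0$, integration yields
$$
E=a^{-6\gamma/(\gamma+2)+o(1)} . \tag{18}
$$
Here $6\gamma/(\gamma+2)\le3$, whereas $D=O(a^{-6})$. Hence $D/E\to0$, however small the oscillation was at the start.

It follows that
$$
\frac d{dt}\frac1H=3\,\frac{3\dot\rho^2+D}{E+D}=3k+o(1).
$$
We integrate with the help of (17). Since $Z$ is bounded, we find
$$
tH\to\frac{\gamma+2}{3\gamma}=\frac{2n-3}{3(n-2)}\ge\frac23 .
$$
This corresponds to the mean equation of state $w=-1/(2n-3)$.

In particular $\dot\sigma=O(t^{-2+\delta})$ for every $\delta>0$, so $\sigma$ has a finite limit $\sigma_\infty$. By (4),
$$
\phi\to0,\qquad 2\chi\to M_p^2=\frac{e^{2\sigma_\infty}}6\in(0,\infty). \tag{19}
$$

We now return to the Jordan frame. In (11) we have $\dot\rho\tanh\rho=O(E)=O(H^2)$. We also have $\dot\sigma=o(H)$, because $D/E\to0$. Since $\chi$ converges, $t_JH_J$ has the same limit as $tH$. The curvature is
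$$
R=\phi^2X=4\chi V\,\frac{XJ'}{XJ'-J}=O(H^2)=O(t^{-2}).
$$

Finally, between zeros the function $a^{3/2}\rho$ obeys an oscillator equation with squared frequency
$$
\frac{V'}{6\rho}-\dot\sigma^2\,\frac{\sinh\rho\cosh\rho}\rho-\frac94H^2-\frac32\dot H .
$$
At late times the first term exceeds $\gamma v_0/12$, by (14) and (15), and the others tend to zero. By Sturm's comparison theorem $\rho$ has arbitrarily late zeros. Each is a change of sign, since $\dot\rho\ne0$ there. This completes the proof of (ii) and (iii).

### D. Explicit theories

In what follows $\alpha$, $\lambda$, $c$ and $\kappa$ are positive, and $\xi$ has either sign.

**Quartic term.** The function $J=J_0+cX^4$ is convex everywhere, so (A) and (B) hold for all couplings, with $n=4$. We have
$$
XJ'-2J=2cX^4-\frac{\xi X}6+\frac\lambda2 ,
$$
whose minimum lies at $X^3=\xi/(48c)$. The minimum is positive when
$$
c>\frac{\xi^4}{3072\,\lambda^3}. \tag{20}
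$$
On this open set of couplings, every expanding solution with $\phi\not\equiv0$ tends to Minkowski space, with $tH\to5/6$. Since $J$ is a polynomial, $\lambda\ne0$ and $M_p\ne0$, this is a counterexample to the claim of [7]. Condition (20) does not involve $\alpha$, so it is compatible with the choice $\alpha=\xi^2/\lambda$ of [2].

**Cubic term.** For $J=J_0+cX^3$, conditions (A) and (B) hold if $648c\xi<\alpha^2$, with $X_-$ the larger root of $J'$. Here $n=3$ and $XJ'-2J=cX^3-\xi X/6+\lambda/2$. This is positive on $I$ if
$$
729\,c\lambda^2>2\xi^3 . \tag{21}
$$
For $X\ge0$ this follows by minimisation. Negative $X$ occurs in $I$ only for $\xi>0$. In that case $X_-^2$ is smaller than the product $\xi/(18c)$ of the roots of $J'$, so $cX^3-\xi X/6>0$. The late-time law is $tH\to1$.

**Limiting curvature.** The result does not depend on a non-smooth potential. Take the scale-invariant version of a Born-Infeld Lagrangian [15],
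$$
J=A\left(1-\sqrt{1-\kappa X^2}\right)+\frac\xi6X-\frac\lambda4,\qquad A=\frac\alpha{18\kappa}, \tag{22}
$$
which tends to $J_0$ as $\kappa\to0$. Conditions (A) and (B) hold with $X_+=\kappa^{-1/2}$, so $n=\infty$. With $y=12\sinh^2\rho$, the potential is
$$
V=\frac y4\left[\sqrt{A^2y^2+\frac{(1-\xi y/6)^2}\kappa}+\left(\frac\lambda4-A\right)y\right]. \tag{23}
$$
It is real analytic for all $\rho$, and $V\simeq3\rho^2/\sqrt\kappa$ near the origin. The vacuum contains a graviton, a massless dilaton and a scalar of squared mass $\kappa^{-1/2}$.

With $Y=\sqrt{1-\kappa X^2}$, one finds
$$
XJ'-2J=\frac{A(1-Y)^2}Y-\frac{\xi X}6+\frac\lambda2 .
$$
This is positive on $I$ whenever $\xi<3\lambda\sqrt\kappa$. All expanding solutions with $\phi\not\equiv0$ then tend to the vacuum, with $tH\to2/3$.

In this smooth case we can also go beyond homogeneous solutions. Since $V\ge0$, the matter in (5) satisfies the dominant energy condition. By the positive mass theorem [16], complete asymptotically flat data then have non-negative energy, which vanishes only for slices of Minkowski space. On such slices the energy density is zero, so $\rho=0$ and $\sigma$ is constant. The vacuum is therefore the ground state.

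**Robustness.** The index is unchanged by any correction with $\delta J=o(XJ')$ and $\delta J'=o(J')$ as $X\to X_+$. For $n>2$ this includes arbitrary shifts of $\lambda$, $\xi$ and $\alpha$, as well as terms behaving like $X^2\ln^mX$ at large $X$. As long as (A) and (B) survive, such corrections leave the vacuum energy exactly zero.

## IV. Inflation

We now check that the inflationary phase survives. Unlike Sec. III, this section is approximate: we work at leading order in slow roll. Once $\dot\sigma$ has been diluted, the dilaton decouples from the linear curvature perturbation, and single-field formulas apply to the canonical field $\sqrt6\rho$ [4, 5].

Consider the cubic theory, and set $u=\sinh^2\rho$ and $\mu^2=54c/\alpha^2$. Expanding the Legendre transform in $c$ gives
$$
V=\frac9{4\alpha}\left[(1-2\xi u)^2+4\alpha\lambda u^2-\frac{\mu^2}u(1-2\xi u)^3+O\!\left(\frac{\mu^4}{u^2}\right)\right]. \tag{24}
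$$
The first two terms are the potential of the quadratic model. The third is the edge of the central well.

We take $\mu\lesssim1$, and assume that $|\xi|u^2\ll\mu^2$ and $\alpha\lambda u^3\ll\mu^2$ at horizon exit. These conditions are compatible with (21). The field rolls towards $\rho=0$, with $V'/V\simeq2\mu^2\cosh\rho/\sinh^3\rho$. The number of e-folds left is
$$
N\simeq6\int_0^\rho\frac V{V'}\,d\rho\simeq\frac{3\Delta}{2\mu^2},\qquad \Delta=u-\ln(1+u). \tag{25}
$$
Thus $\mu^2/u<3/(2N)$, which justifies the expansion (24). At leading order in $1/N$ we have $n_s-1\simeq V''/(3V)$ and $r=\frac43(V'/V)^2$, so that
$$
n_s\simeq1-\frac{(3+2u)\Delta}{u^2N},\qquad r\simeq\frac{12(1+u)\Delta^2}{u^3N^2}. \tag{26}
$$

The function $\Delta$ lies strictly between $\frac32u^2/(3+2u)$ and $2u^2/(3+2u)$. Indeed, all three vanish at $u=0$, and the same ordering of their derivatives reduces to
$$
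3(1+u)(3+u)<(3+2u)^2<4(1+u)(3+u).
$$
At this order, therefore,
$$
1-\frac2N<n_s<1-\frac3{2N}. \tag{27}
$$
The lower end is Starobinsky's value, which is approximately the upper limit in the quadratic model. The upper end is the known tilt of an inverse-square plateau [11, 17].

For example, $N=55$ and $u=1$ correspond to $\mu^2\simeq0.008$, and give $n_s\simeq0.972$ and $r\simeq7\times10^{-4}$. This tilt is within one standard deviation of [8].

In the quartic and Born-Infeld theories the leading correction to the plateau is proportional to $u^{-2}$. For $u\ll1$ the same calculation gives $n_s\simeq1-5/(3N)$.

## V. Reheating

The preheating mechanism proposed in [2] requires $\phi$ to pass through zero. Around the de Sitter point of that model, this needs oscillations as large as the mean value of the field. Here it happens at every oscillation, by part (iii).

A field $\psi$ coupled through $-\frac12g^2\phi^2\psi^2$ has the Einstein frame mass $\sqrt6\,g|\sinh\rho|$. This vanishes at each crossing, where $|\dot\rho|\simeq H$. These are the conditions for the non-adiabatic particle production of [18]. We do not compute its efficiency. The law (12) describes the homogeneous field before it decays or fragments.

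The vacuum also preserves the symmetry $\phi\to-\phi$, so it has no domain walls. Moreover, expanding (5) about a minimum $\rho_*$ gives a cubic vertex proportional to $\sinh(2\rho_*)\,\delta\rho\,(\partial\sigma)^2$. In the quadratic model this vertex lets the inflaton decay into dilatons, which form dark radiation [19]. At $\rho_*=0$ it is absent.

## VI. Conclusion

We have shown that a residual cosmological constant is not a consequence of scale invariance. Within the class (1), under (A) and (B), it is forced exactly when $J$ grows at most quadratically. For index $n>2$ there is a Minkowski vacuum for every $\lambda>0$. On open sets of couplings, every expanding flat solution with $\phi\not\equiv0$ generates a finite Planck mass and approaches this vacuum according to (12). The scenario of [2] is thereby extended from a local statement to a global one, with a final state of zero vacuum energy.

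This does not solve the cosmological constant problem, and it does not contradict Weinberg's argument [20]. In the variables of (3), the growth of $J$ removes the term proportional to $\chi^2$ from $U$. Its absence is stable under the corrections listed in Sec. III D, but we have not shown that it survives graviton or inflaton loops. In addition, masses proportional to $\phi$ vanish in the new vacuum, so the electroweak scale needs a different origin. These questions, and the nonlinear evolution of inhomogeneities during the oscillations, remain open.

## Appendix: Passage through $\phi=0$

For $\gamma<2$ the force $V'$ is not Lipschitz at $\rho=0$, and for $\gamma<1$ it is unbounded. By a solution we mean a $C^1$ solution that satisfies (8) wherever $\rho\ne0$.

Near a state with $\rho=0$ and $E>0$ we have $\dot\rho=\pm\sqrt{(E-V)/3}\ne0$, so $\rho$ can serve as the independent variable. The equations become
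$$
\frac{dE}{d\rho}=-18H\dot\rho+\frac{6q^2\sinh\rho}{a^6\cosh^3\rho},\qquad \frac{da}{d\rho}=\frac{aH}{\dot\rho},\qquad \frac{dt}{d\rho}=\frac1{\dot\rho},
$$
with $H$ given by (9). The right sides contain $V$ but not $V'$. They are continuous in $\rho$ and smooth in $(E,a)$, so the Picard-Lindelöf theorem gives a unique continuation.

On a finite time interval, (16) keeps the solution in a compact set that excludes $\rho=\dot\rho=0$. There the local existence time has a positive lower bound, so the solution extends to all future times. Since $\rho V'$ is bounded, $\rho\dot\rho$ is locally Lipschitz, and the integrations in Sec. III C hold across the zeros of $\rho$.
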